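\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\na}[1]{\|#1\|_\alpha^\alpha}

\title[Ergodicity of sum- and max-stable fields]{Ergodicity of sum- and
max-stable random fields via the mean ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang, Roy and Stoev
[\emph{Ann. Probab.} \textbf{41} (2013) 206--228] that, for a stationary
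symmetric $\alpha$-stable (S$\alpha$S, $0<\alpha<2$) random field on $\Z^d$
or $\R^d$, ergodicity, weak mixing, a Ces\`aro condition on pairs of spectral
functions and nullity of the underlying action are all equivalent. The same
argument gives their theorem for $\alpha$-Fr\'echet fields. The idea is to
raise the spectral functions to the power $\alpha/2$, which turns them into an
orbit of a unitary group. Two inequalities between real numbers compare the
covariances of the field with inner products along such orbits, and von
Neumann's mean ergodic theorem does the rest.
\end{abstract}

\maketitle

\section{Introduction}

Sum-stable and max-stable random fields are the limits of normalized sums and
maxima of independent copies of a random field. Both kinds can be written as
stochastic integrals of deterministic spectral functions (see Samorodnitsky
and Taqqu~\cite{ST} and de Haan~\cite{dH}). In the stationary case these
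functions can be generated from a single one by a nonsingular group action
(see Rosi\'nski~\cite{Ro95,Ro00} and Wang and Stoev~\cite{WS}), and one would
like to read the ergodic properties of the field off this action.

For S$\alpha$S processes with one time parameter, the work of Cambanis, Hardin
and Weron~\cite{CHW}, Podg\'orski~\cite{Po} and Gross~\cite{Gr} led to the
theorem of Samorodnitsky~\cite{Sa}: the process is ergodic, or equivalently
weakly mixing, exactly when its flow is null. Max-stable processes were treated
by Stoev~\cite{St}, Kabluchko~\cite{Ka} and Kabluchko and Schlather~\cite{KS};
see also Dombry and Kabluchko~\cite{DK}. Wang, Roy and Stoev
\cite[Theorems~4.1 and~5.3]{WRS} proved the criterion for both kinds of fields
on $\Z^d$ and $\R^d$. Avraham-Re'em~\cite{AR} and Mj, Roy and Sarkar~\cite{MRS}
later extended the S$\alpha$S criterion to countable amenable groups.

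There are two established routes to the S$\alpha$S result. The first, taken in
\cite{Sa,WRS}, combines Podg\'orski's equivalence of ergodicity and weak
mixing, a level-set criterion of Gross's type, the positive-null decomposition
and Krengel's stochastic ergodic theorem. The proof in \cite{AR} also rests on
that decomposition and on a refinement of Gross's criterion. The second route
is due to E.~Roy~\cite{Roy07,Roy12} and was developed for general groups by
Avraham-Re'em and E.~Roy~\cite{AR25,AR26}. It represents the field as a factor
of the Poisson suspension of its L\'evy measure and applies the ergodicity
criterion for suspensions. To return to the nonsingular action, one identifies
the L\'evy measure with a Maharam extension.

The aim of this paper is a direct proof of both theorems of \cite{WRS}, in
their full generality, that needs none of these tools. It uses only the
formulas for the finite-dimensional distributions, von Neumann's mean ergodic
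theorem and the Koopman--von Neumann lemma on sets of density one. The last two
take a few lines each, and their proofs are included. Discrete and continuous
parameters are handled together.

The key point is that, if $f_t$ are the spectral functions, then
$|f_t|^{\alpha/2}$ is an orbit of the Koopman unitary group $\{U_t\}$ of the
action on $L^2$. The action is null exactly when this group has no nonzero
invariant vector. Covariances of exponentials of the field are bounded above by
matrix coefficients of $U_t$, so a null action gives a weakly mixing field. The
covariance of $\cos X_0$ and $\cos X_t$ is bounded below by a multiple of
$\int|f_0|^\alpha\wedge|f_t|^\alpha\dd\mu$, so an ergodic field leaves no room
for an invariant vector.

The individual ingredients have precedents. Testing ergodicity on exponentials
goes back to \cite{CHW,Po}, and the computation with distribution functions in
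Section~\ref{s:max} is that of \cite{St,KS}. E.~Roy~\cite{Roy12} used the
Koopman operator to characterize mixing of stable sequences. Integrals
$\int|gh|^{\alpha/2}\dd\mu$ enter the covariance bounds of Pipiras, Taqqu and
Abry~\cite{PTA}, who prove \eqref{e:up} below with a better constant. Our lower
bound is a quantitative form of the positive correlation of cosines found by
Koldobsky and Montgomery-Smith~\cite{KM}. What is offered here is the
observation that these two bounds, combined with the mean ergodic theorem,
already prove the whole criterion.

Section~\ref{s:prelim} contains the ergodic theory, including a test for null
actions. Section~\ref{s:sum} describes stationary S$\alpha$S fields and proves
the two inequalities. The main theorem is proved in Section~\ref{s:erg} and its
max-stable counterpart in Section~\ref{s:max}. Section~\ref{s:ex} gives two
examples, and the Appendix proves the classical facts that are used.

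\section{Preliminaries from ergodic theory}\label{s:prelim}

Let $\T$ be $\Z$ or $\R$, let $\lambda$ be counting or Lebesgue measure on
$\T^d$, and let $\|t\|$ be the sup norm of $t\in\T^d$. Let
$(S,\mathcal B,\mu)$ be a $\sigma$-finite standard Lebesgue space. Relations
between functions on $S$ are understood $\mu$-a.e. A subset of a Hilbert space
is \emph{total} if its linear span is dense.

\subsection{Nonsingular actions}

A \emph{nonsingular action} is a family of maps $\phi_t\colon S\to S$,
$t\in\T^d$, jointly measurable in $(t,s)$, with $\phi_0=\mathrm{id}$,
$\phi_{t+\tau}=\phi_\tau\circ\phi_t$ and $\mu\circ\phi_t\sim\mu$. We take a
version of $w_t=\mathrm d(\mu\circ\phi_t)/\mathrm d\mu$ that is jointly
measurable in $(t,s)$; see \cite[Theorem~A.1]{KR}. The action is \emph{null} if
zero is the only finite invariant measure $\nu\ll\mu$. The positive part of an
action is defined in \cite{WRS} as the largest support of such a measure, so
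``null'' means the same as ``without nontrivial positive component''.

On the real space $L^2(\mu)$ define the Koopman operators
\[
U_tv=w_t^{1/2}\,(v\circ\phi_t).
\]
By change of variables and the chain rule $w_{t+\tau}=w_t\,(w_\tau\circ\phi_t)$,
they form a group of unitary operators. They preserve order and satisfy
$|U_tv|=U_t|v|$, and $t\mapsto\ip{U_tv}{v'}$ is measurable by Fubini's theorem.

Every finite measure $\nu\ll\mu$ has density $v^2$ for some $v\ge0$ in
$L^2(\mu)$, and then $\nu\circ\phi_t$ has density $(U_tv)^2$. So $\nu$ is
invariant exactly when $v$ is. Since $|v|$ is invariant whenever $v$ is,
\begin{equation}\label{e:null}
\begin{split}
\text{the action is null}
&\iff\{U_t\}\text{ has no nonzero invariant vector }v\ge0\\
&\iff\{U_t\}\text{ has no nonzero invariant vector}.
\end{split}
\end{equation}

\subsection{Multiparameter averages}

For $T\ge1$ and a bounded measurable function $\psi$ on $\T^d$, put
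\[
Q_T=(-T,T]^d\cap\T^d,\qquad
A_T\psi=\frac1{\lambda(Q_T)}\int_{Q_T}\psi\dd\lambda .
\]
We also write $A_T\psi(t)$, with $t$ the variable of integration. Limits of
averages are taken as $T\to\infty$; they are unchanged if one divides by
$(2T)^d$, as in \cite{WRS}. A measurable set $D\subset\T^d$ has \emph{density
one} if $A_T\ind_D\to1$. We say that $\psi\to0$ \emph{along} $D$ if
$\psi(t)\to0$ as $\|t\|\to\infty$ with $t\in D$. If $D$ has density one, this
implies $A_T|\psi|\to0$.

The next two lemmas are classical (see, e.g., \cite{Kr,Pe}) and are proved in
the Appendix.

\begin{Lem}[von Neumann]\label{l:vN}
Let $\{V_t\}_{t\in\T^d}$ be a group of unitary operators on a real or complex
Hilbert space, with $t\mapsto\ip{V_tx}{y}$ measurable for all $x,y$. Let $\Pi$
be the orthogonal projection onto its invariant vectors. Then
$A_T\ip{V_tx}{x}\to\|\Pi x\|^2$ for every $x$.
\end{Lem}

\begin{Lem}[Koopman--von Neumann]\label{l:KvN}
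If $\psi\ge0$ is bounded and measurable and $A_T\psi\to0$, then $\psi\to0$
along some set of density one.
\end{Lem}

\subsection{A test for null actions}

A family of functions on $S$ has \emph{full support} if there is no set of
positive measure on which each of them vanishes a.e.

\begin{Prop}\label{p:null}
Let $u\ge0$ belong to $L^2(\mu)$, and suppose that the functions $u_t=U_tu$,
$t\in\T^d$, have full support. Put $m(t)=\|u\wedge u_t\|_2^2$. The following
are equivalent.
\begin{itemize}
\item[(a)] The action is null.
\item[(b)] There is a set $D$ of density one such that $\ip{U_tv}{v'}\to0$
along $D$ for all $v,v'\in L^2(\mu)$.
\item[(c)] $A_Tm\to0$.
\end{itemize}
\end{Prop}

\begin{proof}
(a)$\Rightarrow$(b). Fix a strictly positive $h\in L^2(\mu)$ and let
$\psi(t)=\ip{U_th}{h}\ge0$. By \eqref{e:null} and Lemma~\ref{l:vN},
$A_T\psi\to0$. By Lemma~\ref{l:KvN}, $\psi\to0$ along a set $D$ of density one.
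If $|v|,|v'|\le nh$, then $|\ip{U_tv}{v'}|\le n^2\psi(t)\to0$ along $D$.
Functions dominated by a multiple of $h$ are dense in $L^2(\mu)$ and the $U_t$
are isometries, so (b) follows.

(b)$\Rightarrow$(c). We have $0\le m(t)\le\ip{U_tu}{u}$.

(c)$\Rightarrow$(a). Since $uu_t=(u\wedge u_t)(u\vee u_t)$ and
$\|u\vee u_t\|_2^2\le2\|u\|_2^2$, the Cauchy--Schwarz inequality gives
$\ip{u_t}{u}^2\le2\|u\|_2^2\,m(t)$. (This is Le Cam's inequality; see
\cite[Chapter~2]{Ts}.) Hence
\[
\bigl(A_T\ip{U_tu}{u}\bigr)^2\le2\|u\|_2^2\,A_Tm\longrightarrow0,
\]
and by Lemma~\ref{l:vN}, $u$ is orthogonal to all invariant vectors. Let
$v\ge0$ be invariant. Then $\ip{u_t}{v}=\ip{u}{v}=0$, so every $u_t$ vanishes
a.e.\ on $\{v>0\}$. Full support forces $v=0$, and \eqref{e:null} gives (a).
\end{proof}

\section{Stationary sum-stable random fields}\label{s:sum}

Let $0<\alpha<2$ and write $\na g=\int_S|g|^\alpha\dd\mu$. A real random field
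$\mathbf X=\{X_t\}_{t\in\T^d}$ is S$\alpha$S with \emph{spectral functions}
$f_t\in L^\alpha(\mu)$ if, for all finite real linear combinations,
\begin{equation}\label{e:cf}
\E\exp\Bigl(i\sum_ja_jX_{\tau_j}\Bigr)
=\exp\Bigl(-\Bigl\|\sum_ja_jf_{\tau_j}\Bigr\|_\alpha^\alpha\Bigr).
\end{equation}
We say that $\mathbf X$ is \emph{generated by} the nonsingular action
$\{\phi_t\}$ if the $f_t$ have full support and
\begin{equation}\label{e:rep}
f_t=c_t\,w_t^{1/\alpha}\,(f_0\circ\phi_t),\qquad t\in\T^d,
\end{equation}
where the measurable functions $c_t\colon S\to\{-1,1\}$ satisfy
$c_{t+\tau}=c_t\,(c_\tau\circ\phi_t)$. Rosi\'nski~\cite{Ro95,Ro00} showed that
every measurable stationary S$\alpha$S field has a minimal representation of
this form. His result supplies the action to which the main theorem refers, and
has no other role here. In particular, we do not assume minimality.

Call $g=\sum_ja_jf_{\tau_j}$ the \emph{kernel} of $\xi=\sum_ja_jX_{\tau_j}$,
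and put $g_t=\sum_ja_jf_{\tau_j+t}$. By \eqref{e:rep} and the cocycle identities
for $c$ and $w$, we have $g_t=c_tw_t^{1/\alpha}(g\circ\phi_t)$. Therefore
\begin{equation}\label{e:orbit}
|g_t|^{\alpha/2}=U_t|g|^{\alpha/2},\qquad\na{g_t}=\na g .
\end{equation}
In particular, Proposition~\ref{p:null} applies to $u=|f_0|^{\alpha/2}$, with
\begin{equation}\label{e:m}
m(t)=\int_S|f_0|^\alpha\wedge|f_t|^\alpha\dd\mu .
\end{equation}

The following inequalities connect \eqref{e:cf} with \eqref{e:orbit} and
\eqref{e:m}.

\begin{Lem}\label{l:ineq}
For $0<\alpha<2$ and all real $a,b$,
\begin{align}
\bigl||a-b|^\alpha-|a|^\alpha-|b|^\alpha\bigr|&\le4|ab|^{\alpha/2},
\label{e:up}\\
\tfrac12|a+b|^\alpha+\tfrac12|a-b|^\alpha
&\le|a|^\alpha+|b|^\alpha
-\bigl(1-\tfrac\alpha2\bigr)\bigl(|a|^\alpha\wedge|b|^\alpha\bigr).
\label{e:low}
\end{align}
\end{Lem}

\begin{proof}
By symmetry and homogeneity we may take $a=1$ and $|b|\le1$. The number
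$|1-b|^\alpha$ lies between $1$ and $(1-b)^2$, so it differs from $1$ by at most
$3|b|$. The left side of \eqref{e:up} is thus at most
$3|b|+|b|^\alpha\le4|b|^{\alpha/2}$. Next, apply the tangent line bound
$x^{\alpha/2}\le1+\frac\alpha2(x-1)$ at $x=(1\pm b)^2$. It shows that the left
side of \eqref{e:low} is at most
$1+\frac\alpha2b^2\le1+\frac\alpha2|b|^\alpha$, which is the right side.
\end{proof}

\section{Ergodic properties of stationary S$\alpha$S fields}\label{s:erg}

We begin with definitions that apply to any measurable stationary field. Write
it as $X_t=X_0\circ\theta_t$, where $\{\theta_t\}$ is a measure-preserving
action on a probability space $(\Omega,\mathcal F,\Pb)$, and let
$\sigma_{\mathbf X}=\sigma(X_t:t\in\T^d)$. For $F,G$ in the complex space
$L^2(\sigma_{\mathbf X})$, put
\[
K_t(F,G)=\E\bigl[(F\circ\theta_t)\overline G\bigr]-\E F\,\E\overline G .
\]
These sesquilinear forms satisfy $|K_t(F,G)|\le\|F\|_2\|G\|_2$. They are
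measurable in $t$: use Fubini's theorem for bounded functions of finitely many
$X_\tau$, and then approximate. For events $C,C'$ we have
$K_t(\ind_C,\ind_{C'})=\Pb(C\cap\theta_tC')-\Pb(C)\Pb(C')$. The field is
\begin{itemize}
\item \emph{ergodic} if $A_TK_t(\ind_C,\ind_{C'})\to0$ for all
$C,C'\in\sigma_{\mathbf X}$;
\item \emph{weakly mixing} if there is a set $D$ of density one such that
$K_t(\ind_C,\ind_{C'})\to0$ along $D$ for all $C,C'\in\sigma_{\mathbf X}$.
\end{itemize}
Weak mixing clearly implies ergodicity. Because the forms $K_t$ are uniformly
bounded, the indicators in either definition can be replaced by any total subset
of $L^2(\sigma_{\mathbf X})$, or by the whole space. It is a standard fact,
recalled in the Appendix, that the variables $e^{i\xi}$, with $\xi$ a finite
real linear combination of the $X_t$, form a total set.

\begin{Thm}[{\cite[Theorem~4.1]{WRS}}]\label{t:sum}
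Let $0<\alpha<2$, and let $\mathbf X=\{X_t\}_{t\in\T^d}$ be a measurable
stationary S$\alpha$S random field generated by the action $\{\phi_t\}$, with
spectral functions \eqref{e:rep}. The following are equivalent.
\begin{itemize}
\item[(i)] $\mathbf X$ is ergodic.
\item[(ii)] $\mathbf X$ is weakly mixing.
\item[(iii)] $A_T\exp\bigl(2\na{f_0}-\na{f_0-f_t}\bigr)\to1$.
\item[(iv)] The action $\{\phi_t\}$ is null, that is, it has no nontrivial
positive component.
\end{itemize}
\end{Thm}

\begin{proof}
Put $\kappa=(\E\cos X_0)^2=\exp(-2\na{f_0})>0$.

(iv)$\Rightarrow$(ii). Let $\xi$ and $\eta$ be finite real linear combinations
of the $X_t$, with kernels $g$ and $h$. By \eqref{e:cf},
\[
K_t(e^{i\xi},e^{i\eta})
=\exp\bigl(-\na{g_t-h}\bigr)-\exp\bigl(-\na{g_t}-\na h\bigr).
\]
Since $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$, \eqref{e:up} and \eqref{e:orbit}
give
\[
\bigl|K_t(e^{i\xi},e^{i\eta})\bigr|\le4\int_S|g_th|^{\alpha/2}\dd\mu
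=4\bigl\langle U_t|g|^{\alpha/2},|h|^{\alpha/2}\bigr\rangle .
\]
This tends to $0$ along the set $D$ of Proposition~\ref{p:null}(b), which does
not depend on $\xi$ and $\eta$. The exponentials are total, so (ii) holds.

(ii)$\Rightarrow$(i) was noted above.

(i)$\Rightarrow$(iii). By \eqref{e:cf},
\[
K_t(e^{iX_0},e^{iX_0})
=\kappa\bigl[\exp\bigl(2\na{f_0}-\na{f_0-f_t}\bigr)-1\bigr].
\]
Thus (iii) says precisely that $A_TK_t(e^{iX_0},e^{iX_0})\to0$, and this
follows from (i).

(iii)$\Rightarrow$(iv). The quantity in the last display is real, so it equals
\[
K_t(\cos X_0,\cos X_0)+K_t(\sin X_0,\sin X_0).
\]
Apply Lemma~\ref{l:vN} to $V_tF=F\circ\theta_t$ and the centered variables
$\cos X_0-\E\cos X_0$ and $\sin X_0-\E\sin X_0$. It shows that the averages of
both terms have nonnegative limits. By (iii) these limits add up to zero, so
\begin{equation}\label{e:cos}
A_TK_t(\cos X_0,\cos X_0)\to0 .
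\end{equation}
On the other hand, \eqref{e:cf}, the convexity of the exponential and
\eqref{e:low} give, with $m$ as in \eqref{e:m},
\begin{align*}
\E[\cos X_t\cos X_0]
&=\tfrac12\exp\bigl(-\na{f_0+f_t}\bigr)+\tfrac12\exp\bigl(-\na{f_0-f_t}\bigr)\\
&\ge\exp\bigl(-\tfrac12\na{f_0+f_t}-\tfrac12\na{f_0-f_t}\bigr)\\
&\ge\kappa\exp\bigl((1-\tfrac\alpha2)\,m(t)\bigr).
\end{align*}
Subtracting $\kappa$ and using $e^x-1\ge x$, we obtain
\[
K_t(\cos X_0,\cos X_0)\ge\kappa\bigl(1-\tfrac\alpha2\bigr)m(t).
\]
Now \eqref{e:cos} yields $A_Tm\to0$, and the action is null by
Proposition~\ref{p:null}.
\end{proof}

\begin{Rem}
Conditions (i)--(iii) depend only on the law of $\mathbf X$. Hence (iii) may be
checked in any spectral representation, and if one action generating
$\mathbf X$ is null, then so is every other.
\end{Rem}

\section{Stationary max-stable random fields}\label{s:max}

Now let $\alpha>0$ be arbitrary. A nonnegative field
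$\mathbf Y=\{Y_t\}_{t\in\T^d}$ is \emph{$\alpha$-Fr\'echet} with spectral
functions $f_t\in L^\alpha(\mu)$, $f_t\ge0$, if
\begin{equation}\label{e:df}
\Pb(C)=\exp\bigl(-\na g\bigr)\quad\text{whenever}\quad
C=\bigcap_{j=1}^n\{Y_{\tau_j}\le y_j\},\quad
g=\bigvee_{j=1}^n\frac{f_{\tau_j}}{y_j},\quad y_j>0 .
\end{equation}
Call such an event $C$ a \emph{box} and $g$ its \emph{kernel}. The indicators
of boxes are total in $L^2(\sigma_{\mathbf Y})$; see the Appendix. The field is
\emph{generated by} $\{\phi_t\}$ if the $f_t$ have full support and satisfy
\eqref{e:rep} with $c_t\equiv1$. Minimal representations of measurable
stationary fields are of this form~\cite{WS}.

In this case the box $\theta_t^{-1}C$ has kernel
$g_t=\bigvee_jf_{\tau_j+t}/y_j=w_t^{1/\alpha}(g\circ\phi_t)$. So
\eqref{e:orbit} holds again, and Proposition~\ref{p:null} applies to
$u=f_0^{\alpha/2}$, with $m(t)=\na{f_t\wedge f_0}$.

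\begin{Thm}[{\cite[Theorem~5.3]{WRS}}]\label{t:max}
Let $\alpha>0$, and let $\mathbf Y=\{Y_t\}_{t\in\T^d}$ be a measurable
stationary $\alpha$-Fr\'echet random field generated by the action
$\{\phi_t\}$, with spectral functions $f_t$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mathbf Y$ is ergodic.
\item[(ii)] $\mathbf Y$ is weakly mixing.
\item[(iii)] $A_T\na{f_t\wedge f_0}\to0$.
\item[(iv)] The action $\{\phi_t\}$ is null.
\end{itemize}
\end{Thm}

\begin{proof}
Let $C,C'$ be boxes with kernels $g,h$. The box $\theta_t^{-1}C\cap C'$ has
kernel $g_t\vee h$, and $\na{g_t\vee h}=\na g+\na h-\na{g_t\wedge h}$. By
\eqref{e:df},
\[
K_t(\ind_C,\ind_{C'})
=\exp\bigl(-\na{g_t\vee h}\bigr)-\exp\bigl(-\na g-\na h\bigr).
\]
The mean value theorem and \eqref{e:orbit} therefore give
\[
\Pb(C)\Pb(C')\,\na{g_t\wedge h}\le K_t(\ind_C,\ind_{C'})\le\na{g_t\wedge h}
\le\bigl\langle U_tg^{\alpha/2},h^{\alpha/2}\bigr\rangle .
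\]
The upper bound, Proposition~\ref{p:null}(b) and totality prove
(iv)$\Rightarrow$(ii). As before, (ii)$\Rightarrow$(i). The lower bound with
$C=C'=\{Y_0\le1\}$ proves (i)$\Rightarrow$(iii). Finally,
(iii)$\Rightarrow$(iv) is part of Proposition~\ref{p:null}.
\end{proof}

\section{Examples}\label{s:ex}

By Proposition~\ref{p:null}, a field of either kind is ergodic exactly when
$A_Tm\to0$. The first example applies this test to a class of fields from
\cite[Section~6]{WRS}. The second shows why Theorem~\ref{t:sum} requires
$\alpha<2$.

\begin{Example}
For $l=1,\dots,d$, take an irreducible recurrent Markov chain on $\Z$. Let
$p_l(n)$ be its $n$-step transition probability from $0$ to $0$, and let
$M_l\le\infty$ be its mean return time to $0$. Let $\mu_l$ be its
shift-invariant measure on paths $x\in\Z^\Z$, normalized so that $\{x(0)=0\}$
has mass one. On $S=(\Z^\Z)^d$, with $\mu=\mu_1\otimes\dots\otimes\mu_d$, let
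$\phi_t$ shift the $l$th path by $t_l$. Let $f_0$ be the indicator that all $d$
paths are at $0$ at time $0$, and put $f_t=f_0\circ\phi_t$. Recurrence gives
full support, and
\[
m(t)=\prod_{l=1}^dp_l(|t_l|),\qquad
A_Tm\longrightarrow\prod_{l=1}^d\frac1{M_l}.
\]
So the corresponding S$\alpha$S and $\alpha$-Fr\'echet fields are ergodic if
and only if at least one of the chains is null recurrent.
\end{Example}

\begin{Example}
Let $\mu$ be the law of independent fair signs on $S=\{-1,1\}^{\Z^d}$, let
$\phi_t$ be the shift, and let $f_t(s)=s(t)$. Here $m\equiv1$, so the
S$\alpha$S field is not ergodic for any $\alpha<2$. For $\alpha=2$, however,
the $f_t$ are orthonormal, and \eqref{e:cf} defines an i.i.d.\ Gaussian field.
This field is ergodic although the action preserves the probability measure
$\mu$. The only step of the proof that fails at $\alpha=2$ is the last one,
where the factor $1-\alpha/2$ vanishes.
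\end{Example}

\appendix
\section{Proofs of the classical facts}

\subsection{Proof of Lemma~\ref{l:vN}}
We show that $A_T\ip{V_tx}{y}\to\ip{\Pi x}{y}$ for all $x,y$; the lemma is the
case $y=x$. Both sides are linear in $x$ and bounded by $\|x\|\|y\|$, so it is
enough to consider $x$ in a total set. The claim is clear for invariant $x$. If
$x=z-V_\tau z$, then $\Pi x=0$ and
\[
\bigl|A_T\ip{V_tx}{y}\bigr|
\le\|z\|\|y\|\,\frac{\lambda(Q_T\triangle(Q_T+\tau))}{\lambda(Q_T)}
\longrightarrow0 .
\]
A vector orthogonal to every $z-V_\tau z$ is fixed by every
$V_\tau^*=V_{-\tau}$, and so is invariant. Hence the two kinds of vectors
together form a total set. \qed

\subsection{Proof of Lemma~\ref{l:KvN}}
Choose a nonincreasing function $\varepsilon\colon[0,\infty)\to(0,\infty)$ that
tends to $0$ and satisfies $A_T\psi\le\varepsilon(T)^2$ for all $T\ge1$. Let
$D=\{t:\psi(t)\le\varepsilon(\|t\|)\}$. Then $\psi\to0$ along $D$. On
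$Q_T\setminus D$ we have $\psi>\varepsilon(T)$, so
$A_T\ind_{D^c}\le A_T\psi/\varepsilon(T)\le\varepsilon(T)\to0$. \qed

\subsection{The two total sets}
Suppose that $F\in L^2(\sigma_{\mathbf X})$ is orthogonal to every $e^{i\xi}$.
The image of the complex measure $F\dd\Pb$ under any vector
$(X_{\tau_1},\dots,X_{\tau_n})$ has zero Fourier transform, and so is zero. By
the $\pi$--$\lambda$ theorem, $F\dd\Pb$ vanishes on $\sigma_{\mathbf X}$, that
is, $F=0$.

Suppose that $F\in L^2(\sigma_{\mathbf Y})$ is orthogonal to the indicator of
every box. Since $\{Y_0\le n\}\uparrow\Omega$, we have $\E F=0$. The boxes form
a $\pi$-system that generates $\sigma_{\mathbf Y}$, so again $F=0$. \qed

\end{document}
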